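\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Saturating decoherence explains the gallium anomaly without a steep energy dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decoherence among the three active neutrinos can account for the 20\% deficit in gallium source experiments, but the existing model needs a damping rate that falls like $E_\nu^{-r}$ with $r\simeq12$. We show that $r=2$ suffices if the environment has a memory that makes the loss of coherence saturate within a few centimetres. The two zones of BEST then see the same deficit, and the $\chi^2$ of the gallium data drops from 9.2 to 4.3 for five degrees of freedom. The required damping, equal for neutrinos and antineutrinos, is about one third of the present JUNO limit. For propagation in matter we derive an effective evolution with a rigorous error bound, valid for three flavours and any density profile. The survival probabilities of $pp$, $^7$Be, $pep$ and $^8$B solar neutrinos change by less than 0.01. The model is phenomenological, and it predicts a 6\% deficit for a $^{58}$Co source.
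\end{abstract}

\tableofcontents

\section{Introduction}

The source experiments of GALLEX~\cite{gallex}, SAGE~\cite{sage} and BEST~\cite{best} count about one fifth fewer neutrino captures on $^{71}$Ga than predicted, a discrepancy of roughly $5\sigma$. BEST finds the same deficit in its inner and outer target zones. An interpretation in terms of a sterile neutrino is in $3.8\sigma$ tension with reactor, solar and KATRIN data~\cite{GLZ}, and damping the sterile oscillations does not remove the conflict with reactor rates~\cite{GT}. Further proposals are examined in ref.~\cite{BGK}, and a possible nuclear origin is under discussion~\cite{nuclear}.

Farzan and Schwetz~\cite{FS} observed that no new neutrino is needed if the known mass states lose their coherence over about 2~m. They used a Lindblad equation with rates $\gamma_{ij}\propto E_\nu^{-r}$. The damping $e^{-\gamma_{ij}L}$ keeps growing with distance, and this has two costs. First, KamLAND sees oscillations at a baseline $10^5$ times longer and an energy only a few times higher. These data and solar neutrinos require $r\gtrsim10$--$12$~\cite{FS}. Giunti and Ternes later found that reactor rates alone require $r\gtrsim7$~\cite{GT}. Second, the predicted ratios for the two BEST zones are 0.86 and 0.75, a difference that the data do not show. We know of no three-flavour decoherence explanation with a milder power law.

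In this paper we remove both costs. The Lindblad equation of ref.~\cite{FS} describes mass states whose relative phases perform a random walk. We give that walk a restoring force, with relaxation length $\ell$. The damping then stops growing at $L\sim\ell$. The gallium deficit fixes the height of the resulting plateau, and the energy dependence no longer has to compensate for the ratio of baselines. We find that $r=2$ is viable. This is the power generated by any fluctuating term in the Hamiltonian that scales as $1/E_\nu$, as the vacuum term does.

The ingredients have a history. Incomplete dephasing by an environment with little low-frequency noise is well known for qubits~\cite{PSE}. Neutrino propagation in noisy matter was studied in refs.~\cite{noise}, and random phases proportional to $1/E_\nu$ arise in ultralight scalar backgrounds~\cite{scalar}. The closest work is that of Couto e Silva and S\'anchez-Vega~\cite{CS} on derivative couplings to an axion-like field. They show that the vacuum phase depends only on the endpoints of the path, and they note that the Gaussian damping exponent is therefore bounded. Their effect is independent of energy, so a plateau of that kind would deplete reactor and gallium rates equally. What we add is a viable explanation of the gallium anomaly, and a controlled treatment of matter, where the phase is no longer an endpoint effect.

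Section~\ref{sec:model} defines the model and derives the probabilities in vacuum and in matter. In section~\ref{sec:gallium} we determine its strength from gallium data. Section~\ref{sec:osc} compares it with solar, reactor and higher-energy measurements, and section~\ref{sec:summary} collects the results and their limitations. All our numbers come from evaluating closed formulas or converting published limits. We have not performed a global fit.

\section{The decoherence model with memory}
\label{sec:model}

\subsection{Definition and vacuum probability}

We work in the mass basis, with $H_0={\rm diag}(m_1^2,m_2^2,m_3^2)/2E_\nu$, flavour projectors $\Pi_\alpha=|\nu_\alpha\rangle\langle\nu_\alpha|$ and matter potential $V(x)$. The environment acts on $\nu_1$:
\begin{equation}\label{eq:evol}
 i\frac{d\psi}{dx}=\left[H_0+V(x)\,\Pi_e+\frac{d\phi}{dx}\,Q\right]\psi\,,
 \qquad Q=|\nu_1\rangle\langle\nu_1|\,.
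\end{equation}
Here $\phi$ is a stationary Ornstein--Uhlenbeck process, that is, a Gaussian process with zero mean and
\begin{equation}\label{eq:cov}
 \langle\phi(x)\phi(x')\rangle=\Gamma\,e^{-|x-x'|/\ell}\,,\qquad
 \Gamma=\Gamma_0\left(\frac{E_{\rm ref}}{E_\nu}\right)^r,\qquad E_{\rm ref}=0.75~{\rm MeV}.
\end{equation}
One may picture a spatially uniform background that fluctuates in time $t=x$. It conserves the neutrino momentum, which we identify with $E_\nu$. We take $\ell$ independent of energy and set $r=2$ unless stated otherwise. Antineutrinos have the same $\Gamma_0$ and $\ell$, with $U\to U^*$ and $V\to-V$.

Since $[Q,H_0]=0$, the substitution $\psi=e^{-i\phi Q}\chi$ gives
\begin{equation}\label{eq:rot}
 i\frac{d\chi}{dx}=\left[H_0+V(x)\,\Pi_e(\phi(x))\right]\chi\,,\qquad
 \Pi_\alpha(\phi)\equiv e^{i\phi Q}\,\Pi_\alpha\,e^{-i\phi Q}\,.
\end{equation}
This equation contains no derivative of $\phi$ and serves as the precise definition of eq.~\eqref{eq:evol}. If $S$ is its evolution operator from 0 to $L$, then
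\begin{equation}\label{eq:P}
 P_{\alpha\beta}=\left\langle\tr\!\left[\Pi_\beta(\phi(L))\,S\,\Pi_\alpha(\phi(0))\,S^\dagger\right]\right\rangle .
\end{equation}
Each realisation evolves unitarily, so the averaged evolution conserves probability and is completely positive.

In vacuum the only new effect is that $\nu_1$ acquires the phase $\phi(L)-\phi(0)$. This is Gaussian with variance $2\Gamma(1-e^{-L/\ell})$. The 12 and 13 interference terms are therefore multiplied by
\begin{equation}\label{eq:f}
 f=\exp\!\left[-\Gamma\left(1-e^{-L/\ell}\right)\right].
\end{equation}
With $w_i=|U_{ei}|^2$, $A=2w_1(1-w_1)$ and $\Delta_{ij}=\Delta m^2_{ij}L/4E_\nu$, the exact survival probability is
\begin{equation}\label{eq:Pee}
 P_{ee}=1-A(1-f)-4fw_1\left(w_2\sin^2\Delta_{21}+w_3\sin^2\Delta_{31}\right)-4w_2w_3\sin^2\Delta_{32}\,.
\end{equation}

For $\ell\to\infty$ at fixed $\gamma=\Gamma/\ell$ we get $f=e^{-\gamma L}$. This is the solution of ref.~\cite{FS} with $\gamma_{12}=\gamma_{13}=\gamma$ and $\gamma_{23}=0$. Indeed, the potential $d\phi/dx$ has the power spectrum $2\gamma k^2\ell^2/(1+k^2\ell^2)$, which is white noise with the wave numbers below $1/\ell$ suppressed. We are interested in the opposite regime $L\gg\ell$, where $f=e^{-\Gamma}$ at every baseline. In applications we assume $\ell\le1$~cm, which is sufficient for the predictions to be insensitive to $\ell$.

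\subsection{Propagation in matter}
\label{sec:matter}

In matter the noise in eq.~\eqref{eq:rot} acts along the whole path and can induce transitions between mass states. A solar neutrino crosses some $10^{11}$ memory lengths or more inside the Sun, so these transitions need to be controlled.

Let $\bar\Pi_\alpha=\langle\Pi_\alpha(\phi)\rangle$. This is $\Pi_\alpha$ with its $1j$ and $j1$ elements ($j=2,3$) multiplied by $\kappa=\langle e^{i\phi}\rangle=e^{-\Gamma/2}$. Define the noise-free problem
\begin{equation}\label{eq:Pbar}
 \bar H(x)=H_0+V(x)\,\bar\Pi_e\,,\qquad
 \bar P_{\alpha\beta}=\tr\!\left[\bar\Pi_\beta\,\bar S\,\bar\Pi_\alpha\,\bar S^\dagger\right],
\end{equation}
where $\bar S$ is the evolution operator of $\bar H$, and set
\begin{equation}\label{eq:eps}
 \epsilon_\alpha=2|U_{\alpha1}|^2\left(1-|U_{\alpha1}|^2\right)\left(1-e^{-\Gamma}\right).
\end{equation}
We now show that, for every piecewise continuous profile with $|V|\le V_{\max}$ and for all $E_\nu$, $\Gamma$, $\ell$ and $L$,
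\begin{equation}\label{eq:bound}
 \left|P_{\alpha\beta}-\bar P_{\alpha\beta}\right|\le
 \sqrt{\epsilon_\alpha\epsilon_\beta}\,e^{-L/\ell}
 +\sqrt{\epsilon_e}\left(\sqrt{\epsilon_\alpha}+\sqrt{\epsilon_\beta}\right)\ell V_{\max}
 +\epsilon_e\,\ell\int_0^L V^2dx\,.
\end{equation}
The bound assumes neither weak noise nor adiabaticity. It is independent of the mass splittings and does not grow along stretches of vacuum. The derivation has four steps.

\medskip\noindent\textbf{Size of the fluctuations.}
For Hermitian matrices $X(\phi)$ and $Y(\phi)$ let $(X,Y)=\langle\tr XY\rangle$, averaged over the stationary distribution of $\phi$, and let $\|X\|^2=(X,X)$. The fluctuating part of a flavour projector is
\begin{equation}
 B_\alpha\equiv\Pi_\alpha(\phi)-\bar\Pi_\alpha=z\,Q\,\Pi_\alpha(1-Q)+{\rm h.c.}\,,\qquad z=e^{i\phi}-\kappa\,.
\end{equation}
Its eigenvalues are $0$ and $\pm b_\alpha$, with $b_\alpha^2=|z|^2|U_{\alpha1}|^2(1-|U_{\alpha1}|^2)$. Because $\langle|z|^2\rangle=1-e^{-\Gamma}$, we have $\|B_\alpha\|^2=\epsilon_\alpha$. For a pure state $\sigma=|v\rangle\langle v|$,
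\[
 \tr\left(i[B_e,\sigma]\right)^2=2\langle v|B_e^2|v\rangle-2\langle v|B_e|v\rangle^2\le2b_e^2=\tr B_e^2\,.
\]
Averaging over $\phi$ and using the triangle inequality for mixtures, we obtain
\begin{equation}\label{eq:comm}
 \|i[B_e,\sigma]\|\le\sqrt{\epsilon_e}
\end{equation}
for every density matrix $\sigma$ that does not depend on $\phi$.

\medskip\noindent\textbf{Exact averaged equation.}
Let $\rho(x,\phi)$ be the mean of $\chi\chi^\dagger$ at position $x$, conditional on $\phi(x)=\phi$. The process $\phi$ is Markovian and eq.~\eqref{eq:rot} is linear, so $\rho$ obeys the stochastic Liouville equation~\cite{Kubo}. After dividing out the stationary Gaussian weight it reads
\begin{equation}\label{eq:SLE}
 \partial_x\rho=-i[\bar H+VB_e,\rho]+\mathcal L\rho\,,\qquad
 \mathcal L=\frac1\ell\left(\Gamma\,\partial_\phi^2-\phi\,\partial_\phi\right),
\end{equation}
with $\rho(0,\phi)=\Pi_\alpha(\phi)$. The operator $\mathcal L$ is self-adjoint in our scalar product. Its eigenfunctions are the Hermite polynomials, with eigenvalues $0,-1/\ell,-2/\ell,\dots$. Hence $(X,\mathcal LX)\le-\|X\|^2/\ell$ whenever $\langle X\rangle=0$.

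Write $\rho=\sigma+\eta$, where $\sigma=\langle\rho\rangle$ is a density matrix and $\langle\eta\rangle=0$. Initially $\sigma=\bar\Pi_\alpha$ and $\eta=B_\alpha$. The average of eq.~\eqref{eq:SLE} is
\begin{equation}\label{eq:sigma}
 \frac{d\sigma}{dx}=-i[\bar H,\sigma]-iV\left\langle[B_e,\eta]\right\rangle .
\end{equation}

\medskip\noindent\textbf{Bound on $\eta$.}
Take the scalar product of eq.~\eqref{eq:SLE} with $\eta$. Terms independent of $\phi$ drop out, and $\tr(\eta[\bar H+VB_e,\eta])=0$ by cyclicity. With eq.~\eqref{eq:comm} this leaves
\begin{equation}
 \frac12\frac{d\|\eta\|^2}{dx}=V\left(\eta,-i[B_e,\sigma]\right)+(\eta,\mathcal L\eta)
 \le\sqrt{\epsilon_e}\,|V|\,\|\eta\|-\frac{\|\eta\|^2}{\ell}\,.
\end{equation}
Integration gives
\begin{equation}\label{eq:eta}
 \|\eta(x)\|\le\sqrt{\epsilon_\alpha}\,e^{-x/\ell}+\sqrt{\epsilon_e}\int_0^x e^{-(x-s)/\ell}\,|V(s)|\,ds\,.
\end{equation}

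\medskip\noindent\textbf{Bound on the probability.}
Let $O(x)$ solve $dO/dx=-i[\bar H,O]$ with $O(L)=\bar\Pi_\beta$. It is a density matrix for all $x$, and
\[
 \bar P_{\alpha\beta}=\tr[O(0)\sigma(0)]\,,\qquad
 P_{\alpha\beta}=\tr[O(L)\sigma(L)]+(B_\beta,\eta(L))\,.
\]
By eq.~\eqref{eq:sigma}, $d\tr(O\sigma)/dx=V\,(i[B_e,O],\eta)$. The Cauchy--Schwarz inequality and eq.~\eqref{eq:comm} then give
\begin{equation}
 \left|P_{\alpha\beta}-\bar P_{\alpha\beta}\right|\le\sqrt{\epsilon_\beta}\,\|\eta(L)\|
 +\sqrt{\epsilon_e}\int_0^L|V(x)|\,\|\eta(x)\|\,dx\,.
\end{equation}
Now insert eq.~\eqref{eq:eta}. The two single integrals are each at most $\ell V_{\max}$. The double integral is at most $\ell\int V^2dx$, because $|V(x)V(s)|\le[V(x)^2+V(s)^2]/2$. This establishes eq.~\eqref{eq:bound}.

\section{Analysis of gallium data}
\label{sec:gallium}

\subsection{Data and predicted rates}

To allow a direct comparison, we use the six ratios $R_i$ of observed to expected events exactly as tabulated in ref.~\cite{FS}. They are listed in table~\ref{tab:R} for the two cross sections of ref.~\cite{Haxton}, labelled CS1 and CS2. We fix
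\begin{equation}\label{eq:par}
 \sin^2\theta_{12}=0.314\,,\qquad\sin^2\theta_{13}=0.022\,,\qquad\Delta m^2_{21}=7.34\times10^{-5}~{\rm eV}^2,
\end{equation}
which gives $A=0.442$. Section~\ref{sec:other} shows that these values reproduce the JUNO best-fit spectrum in our model.

The standard oscillation phases are negligible at metre distances. For $L\gg\ell$, eq.~\eqref{eq:Pee} becomes
\begin{equation}\label{eq:P0}
 P_0(E_\nu)=1-\epsilon_e=1-A\left[1-e^{-\Gamma_0(E_{\rm ref}/E_\nu)^2}\right],
\end{equation}
and the detector geometry drops out. The $^{51}$Cr lines at 0.75 and 0.43~MeV have branching ratios of 90.1\% and 9.9\% and capture cross sections in the ratio $61:27$~\cite{Bahcall}. Their shares of the rate are thus 0.954 and 0.046. The $^{37}$Ar lines lie at 0.812~MeV. Therefore
\begin{align}
 R_{\rm Cr}&=1-A\left[1-0.954\,e^{-\Gamma_0}-0.046\,e^{-3.04\,\Gamma_0}\right],\nonumber\\
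 R_{\rm Ar}&=1-A\left[1-e^{-0.853\,\Gamma_0}\right].\label{eq:R}
\end{align}

The correction for finite $\ell$ is small. By eq.~\eqref{eq:bound} with $V=0$, the probability differs from the plateau by at most $\epsilon_e e^{-L/\ell}$. A capture rate is proportional to $\int P_{ee}\,dL$ along straight rays through the gallium, averaged over directions and emission points. Each ratio therefore changes by at most $(1-R)\,\ell/\bar L$, where $\bar L$ is the mean path length in the target. The shortest is $\bar L=0.52$~m, in the inner zone of BEST~\cite{best}, so the change is at most about 0.004.

\begin{table}[t]
\centering
\begin{tabular}{l|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{CS1, $\Gamma_0=0.51$} & \multicolumn{2}{c}{CS2, $\Gamma_0=0.58$}\\
 & observed & predicted & observed & predicted\\
\hline
GALLEX 1 & $0.970\pm0.112$ & 0.816 & $0.946\pm0.109$ & 0.798\\
GALLEX 2 & $0.826\pm0.102$ & 0.816 & $0.806\pm0.099$ & 0.798\\
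SAGE (Cr) & $0.967\pm0.122$ & 0.816 & $0.944\pm0.119$ & 0.798\\
SAGE (Ar) & $0.805\pm0.085$ & 0.844 & $0.790\pm0.084$ & 0.828\\
BEST (inner) & $0.805\pm0.045$ & 0.816 & $0.786\pm0.044$ & 0.798\\
BEST (outer) & $0.779\pm0.046$ & 0.816 & $0.761\pm0.045$ & 0.798\\
\hline\hline
\end{tabular}
\caption{Measured ratios with uncorrelated errors, from ref.~\cite{FS}, and the predictions of eq.~\eqref{eq:R}.}
\label{tab:R}
\end{table}

\subsection{Fitting the plateau}

We evaluate $\chi^2=\sum_i(R_i^{\rm pred}-R_i)^2/\sigma_i^2$. This is the statistic of ref.~\cite{FS} with the cross-section pull set to zero. Freeing that pull could only lower our values. The input for $\theta_{12}$ hardly matters here, since a small change of $A$ is compensated by $\Gamma_0$. The combined data give
\begin{equation}\label{eq:fit}
 \Gamma_0=0.51\quad({\rm CS1})\,,\qquad\Gamma_0=0.58\quad({\rm CS2})\,,
\end{equation}
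with an experimental error of about 0.11. For CS2 the six contributions to $\chi^2$ are 1.85, 0.01, 1.51, 0.20, 0.07 and 0.67.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc|cc}
\hline\hline
 & \multicolumn{3}{c|}{this work, $r=2$} & \multicolumn{2}{c}{ref.~\cite{FS}, $r=12$}\\
 & $\Gamma_0$ & $\chi^2/$dof & $p$-value & $\chi^2/$dof & $p$-value\\
\hline
CS1, BEST & 0.60 & 0.16/1 & 0.69 & 1.7/1 & 0.19\\
CS1, all & 0.51 & 4.4/5 & 0.50 & 8.3/5 & 0.14\\
CS2, BEST & 0.68 & 0.16/1 & 0.69 & 2.2/1 & 0.14\\
CS2, all & 0.58 & 4.3/5 & 0.51 & 9.2/5 & 0.10\\
\hline\hline
\end{tabular}
\caption{Goodness of fit with and without saturation. Both models have one effective parameter. The second one ($\ell$ here, the 13 decoherence length in ref.~\cite{FS}) lies in a range where the rates do not depend on it.}
\label{tab:fit}
\end{table}

Table~\ref{tab:fit} compares the two models. Saturation lowers the combined $\chi^2$ by 4 to 5 units, whereas the correction for finite $\ell$ can raise it by no more than 0.3. The absence of any deficit has $\chi^2=36.3$ for CS1 and 38.4 for CS2~\cite{FS}. In the following we use the larger value in eq.~\eqref{eq:fit}, which corresponds to
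\begin{equation}\label{eq:bench}
 \Gamma=0.326\left(\frac{\rm MeV}{E_\nu}\right)^2,\qquad
 \epsilon_e\le A\Gamma=0.144\left(\frac{\rm MeV}{E_\nu}\right)^2 .
\end{equation}

\section{Compatibility with oscillation data}
\label{sec:osc}

\subsection{Solar neutrinos}
\label{sec:solar}

In the standard solar model~\cite{BSB}, $V<V_{\max}=4.1\times10^{-5}~{\rm m}^{-1}$ everywhere, and $V<V_{\max}/8$ outside $0.3R_\odot$. Along any straight path through the Sun,
\begin{equation}
 \int V^2dx\le V_{\max}^2R_\odot\left(0.6+\frac{1.4}{64}\right)<0.73~{\rm m}^{-1}.
\end{equation}
Crossing the Earth adds less than $10^{-4}~{\rm m}^{-1}$. For $\ell\le1$~cm, eq.~\eqref{eq:bound} gives
\begin{equation}\label{eq:solarerr}
 |P_{ee}-\bar P_{ee}|<0.0074\,\epsilon_e
\end{equation}
for every production point, by day and by night. This is below 0.0033 at all energies, below 0.0012 for $^7$Be neutrinos and below $6\times10^{-5}$ above 4.5~MeV. The noise therefore does not equilibrate the mass states in the Sun. It is such equilibration that requires $r\gtrsim10$ in the Lindblad model.

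We evaluate $\bar P_{ee}$ with the usual approximations for solar neutrinos: decoupling of $\nu_3$, adiabatic evolution and averaging of the oscillation phases. Let $c=\cos2\theta_{12}$, $s=\sin2\theta_{12}$ and $\beta=2E_\nu Vc_{13}^2/\Delta m^2_{21}$. The 12 blocks of $\bar\Pi_e$ and $\bar H$ are
\begin{equation}
 \frac{c_{13}^2}{2}\left(1+\vec n\cdot\vec\tau\right)\quad\text{and}\quad
 -\frac{\Delta m^2_{21}}{4E_\nu}\left(\hat z-\beta\vec n\right)\cdot\vec\tau\,,\qquad
 \vec n=(\kappa s,0,c)\,,
\end{equation}
where $\vec\tau$ are the Pauli matrices and a multiple of the identity has been dropped from $\bar H$. In units of its vacuum value, the level splitting is $|\hat z-\beta\vec n|\ge\max(1-\beta,\kappa s)$. In the Sun the first entry exceeds 0.78 below 1~MeV, and the second does so above 1~MeV. Adiabaticity thus holds as in the standard case.

The two matter eigenstates are produced with probabilities $\frac12c_{13}^2(1\pm\vec n\cdot\hat h)$, where $\hat h$ is the unit vector along $\hat z-\beta\vec n$. They leave the Sun as $\nu_1$ and $\nu_2$ and are detected with weights $(\bar\Pi_e)_{ii}=w_i$. The daytime probability is
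\begin{equation}\label{eq:solar}
 \bar P_{ee}=s_{13}^4+\frac{c_{13}^4}{2}\left[1+\frac{c\,(c-\beta n^2)}{\sqrt{1-2\beta c+\beta^2n^2}}\right],
 \qquad n^2=1-s^2\left(1-e^{-\Gamma}\right),
\end{equation}
with $\beta$ taken at the production point. The standard MSW formula is the case $n^2=1$. Table~\ref{tab:solar} shows both.

\begin{table}[t]
\centering
\begin{tabular}{l|cc|cc|cc|c}
\hline\hline
 & $E_\nu$ & $V$ & $\beta$ & $n^2$ & standard & this work & Borexino\\
\hline
$pp$ & 0.3 & 4.68 & 0.037 & 0.161 & 0.539 & 0.545 & $0.57\pm0.09$\\
$^7$Be & 0.862 & 6.16 & 0.142 & 0.694 & 0.522 & 0.530 & $0.53\pm0.05$\\
$pep$ & 1.44 & 5.13 & 0.197 & 0.875 & 0.512 & 0.516 & $0.43\pm0.11$\\
$^8$B & 5 & 6.81 & 0.907 & 0.989 & 0.390 & 0.391 & \\
$^8$B & 10 & 6.81 & 1.815 & 0.997 & 0.329 & 0.329 & \\
\hline\hline
\end{tabular}
\caption{Solar survival probabilities from eq.~\eqref{eq:solar} for the parameters in eq.~\eqref{eq:par}, and the measurements of ref.~\cite{Borexino}. Energies are in MeV. The mean production potentials $V$~\cite{dHLS} are in units of $10^{-12}$~eV.}
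\label{tab:solar}
\end{table}

\medskip\noindent\textbf{Low and intermediate energy.}
For small $\beta$ the bracket in eq.~\eqref{eq:solar} equals $1+c^2-\beta cs^2e^{-\Gamma}+\mathcal O(\beta^2)$. Decoherence only reduces the matter correction, which is already small. The shift for $^7$Be is 0.008, one sixth of the Borexino error. In the model of ref.~\cite{FS} it is comparable to that error.

\medskip\noindent\textbf{High energy.}
For $^8$B neutrinos $\Gamma$ is about 0.01 or less, and the probability changes by about $10^{-3}$ or less. These neutrinos dominate the solar determination of $\theta_{12}$. We may therefore use the standard result $\sin^2\theta_{12}=0.306\pm0.013$~\cite{SK}.

\subsection{Reactor and higher-energy data}
\label{sec:other}

\textbf{Limits from JUNO and KamLAND.}
At a single baseline, our factor $e^{-\Gamma}$ is identical to Lindblad damping with a rate proportional to $E_\nu^{-2}$. Published fits can thus be applied. Beccaria and Ternes~\cite{BT} analyse 207 days of JUNO data with the 12 and 13 interference terms multiplied by $\exp[-\gamma L({\rm GeV}/E_\nu)^2]$ and the 23 term undamped. This is the pattern of eq.~\eqref{eq:Pee}. They include a solar prior, which remains valid here by section~\ref{sec:solar}, and find $\gamma<3.75\times10^{-27}$~GeV at 90\%~CL. With $L=52.5~{\rm km}=2.66\times10^{20}~{\rm GeV}^{-1}$ this becomes
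\begin{equation}\label{eq:juno}
 \Gamma_0=\gamma L\left(\frac{\rm GeV}{E_{\rm ref}}\right)^2<1.8\,.
\end{equation}
The conversion neglects the small contribution of distant reactors and the effect of the damping on the small matter correction. The KamLAND limit $\gamma\lesssim8\times10^{-27}$~GeV~\cite{DGST,BT} gives $\Gamma_0\lesssim13$ for a representative baseline of 180~km.

The gallium values in eq.~\eqref{eq:fit} are a factor of three below eq.~\eqref{eq:juno}. Without saturation, the gallium fit with $r=2$ exceeds the same limit by four orders of magnitude. For $r=1$, the limit $\gamma<1.10\times10^{-24}$~GeV of ref.~\cite{BT} translates into $\Gamma_0<0.39$, which is below the gallium best fit. Hence $r=2$ is the lowest integer power for which that best fit is allowed.

\medskip\noindent\textbf{Normalisation to a near detector.}
Reactor spectra are often anchored to near-detector data, which in our model already contain the factor $P_0(E_\nu)$. A Lindblad fit does not include this effect, so we check it separately. The observable is then
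\begin{equation}\label{eq:ratio}
 \frac{P_{ee}}{P_0}=1-\frac{e^{-\Gamma}}{P_0}\,4w_1\left(w_2\sin^2\Delta_{21}+w_3\sin^2\Delta_{31}\right)-\frac{4w_2w_3}{P_0}\sin^2\Delta_{32}\,.
\end{equation}
This has the standard form with slowly varying amplitudes. At the JUNO oscillation minimum, $E_\nu\simeq3.1$~MeV, the solar amplitude is multiplied by $e^{-\Gamma}/P_0=0.981$. A standard analysis would absorb this by lowering $\sin^2\theta_{12}$ by 0.010. The slope of the amplitude also moves the minimum, which mimics an increase of $\Delta m^2_{21}$ by about 0.6\%.

JUNO reports $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~{\rm eV}^2$~\cite{JUNO}. Undoing the two shifts leads to eq.~\eqref{eq:par}. Table~\ref{tab:juno} shows that the two spectra then agree to within 0.6\%. For the roughly 8300 recorded events, a difference of this size corresponds to an expected $\Delta\chi^2\lesssim8300\times0.006^2=0.3$. The table averages over the fast oscillations. Their amplitudes change by a few per cent, and JUNO is only beginning to resolve them. The shifted value $\sin^2\theta_{12}=0.314$ agrees with the solar determination within $0.6\sigma$.

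\begin{table}[t]
\centering\small
\begin{tabular}{l|cccccccc}
\hline\hline
$E_\nu$ [MeV] & 1.8 & 2 & 2.5 & 3 & 4 & 5 & 6 & 8\\
\hline
$P_0$ & 0.958 & 0.965 & 0.978 & 0.984 & 0.991 & 0.994 & 0.996 & 0.998\\
$P_{ee}/P_0$ & 0.8232 & 0.6309 & 0.2686 & 0.1525 & 0.2384 & 0.3955 & 0.5239 & 0.6871\\
standard & 0.8275 & 0.6335 & 0.2677 & 0.1517 & 0.2392 & 0.3969 & 0.5253 & 0.6883\\
\hline\hline
\end{tabular}
\caption{The plateau at reactor energies, and vacuum probabilities at 52.5~km with $\sin^2\Delta_{31}$ and $\sin^2\Delta_{32}$ replaced by $1/2$. Our model uses eqs.~\eqref{eq:par} and \eqref{eq:bench}. The last row is standard oscillation at the JUNO best fit, with the same $\theta_{13}$.}
\label{tab:juno}
\end{table}

\medskip\noindent\textbf{Short- and medium-baseline reactors.}
The factor $P_0$ cancels in ratios of spectra taken at different distances. Searches for sterile neutrinos based on such ratios therefore see no signal. Absolute rates are reduced by about 1\%, since the detected spectrum peaks near 4~MeV (see table~\ref{tab:juno}). The measured ratios to four current flux models lie between 0.934 and 0.983, with errors of 0.02--0.03~\cite{GLZ}. Our small reduction improves the agreement in each case. In far-to-near ratios at kilometre baselines, eq.~\eqref{eq:ratio} lowers the apparent $\sin^22\theta_{13}$ by 0.5\% at 4~MeV and by 2\% at 2~MeV. The Daya Bay uncertainty from the full spectrum is 2.8\%~\cite{DB}.

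\medskip\noindent\textbf{Accelerator and atmospheric neutrinos.}
The operator norm of $\bar\Pi_\alpha-\Pi_\alpha$ is at most $(1-\kappa)/2\le\Gamma/4$. Consequently $\bar S$ differs from the standard evolution operator by at most $(\Gamma/4)\int|V|dx$. Replacing the four factors in eq.~\eqref{eq:Pbar} one at a time gives
\begin{equation}
 \left|\bar P_{\alpha\beta}-P^{\rm std}_{\alpha\beta}\right|\le\frac\Gamma2\left(1+\int_0^L|V|\,dx\right).
\end{equation}
In the Earth $V<2.4\times10^{-6}~{\rm m}^{-1}$, so the integral is below 31. Together with eq.~\eqref{eq:bound}, this shows that no terrestrial probability changes by more than $10^{-3}$ for $E_\nu\ge100$~MeV.

At short baselines the appearance probability is $P_{\mu e}=2|U_{e1}U_{\mu1}|^2(1-e^{-\Gamma})\le\epsilon_e$. Above 20~MeV this is less than $4\times10^{-4}$, which respects the KARMEN limit of $8.5\times10^{-4}$~\cite{KARMEN}. It is too small to account for the LSND or MiniBooNE excess.

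\section{Summary}
\label{sec:summary}

A three-flavour decoherence explanation of the gallium anomaly does not need an extreme energy dependence. If the random phase between mass states has a bounded variance, the power $r\simeq12$ of ref.~\cite{FS} can be replaced by $r=2$. One parameter, $\Gamma_0\simeq0.5$--$0.6$, then describes the six gallium measurements with a $p$-value of 0.5. The same value, applied to neutrinos and antineutrinos, satisfies the reactor limits with room to spare. The bound~\eqref{eq:bound} shows that the noise leaves the MSW mechanism intact.

Like the Lindblad model that it extends, ours is phenomenological. It assumes that the noise is diagonal in the mass basis and is the derivative of a stationary process. Any additional white-noise component remains subject to the usual limits. We have not constructed a field theory for the coupling. In particular, it should not be read as a fluctuation of the rest mass, since $2E_\nu\sqrt\Gamma/\ell\gtrsim20~{\rm eV}^2$ is far above the direct limit on $m_\nu^2$~\cite{KATRIN}. We use it as an effective potential for $E_\nu\gtrsim0.2$~MeV.

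The model predicts a deficit that depends on energy but not on distance. For the 1.5~MeV neutrinos of the proposed $^{58}$Co experiment BEST-2~\cite{BEST2}, eq.~\eqref{eq:P0} gives $R=0.94$ in all three zones. The model of ref.~\cite{FS} with $r=12$ gives 1.00, and an energy-independent normalisation error gives about 0.80. Two further signatures are a 3\% suppression of the reactor spectrum at 2~MeV relative to 6~MeV, already present at short baselines, and a JUNO value of $\sin^2\theta_{12}$ about 0.01 below the one from $^8$B neutrinos.

\end{document}
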